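\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\title[Cubical Injective Hulls]{Cubical Injective Hulls of Totally Split-Decomposable Metric Spaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an integer-valued totally split-decomposable metric satisfying the local rank condition, Pav\'on showed in 2015 that the cells of the injective hull are all parallelotopes exactly when a certain octahedral configuration of splits is absent. He also showed that the hull is then isomorphic to a CAT(0) cube complex.

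We give a short proof of this theorem. Each cell is exhibited directly as the affine image of a cube, and an argument with nested sets shows that only an octahedral subsystem can make this map degenerate. The proof needs no decomposition theorem, no gates, and no classification of split systems or of antipodal metrics.
\end{abstract}

\maketitle

\section{Introduction}

The split decomposition of Bandelt and Dress (cf.\ \cite{BanD}) dates from 1992. It has since been used to compute Isbell's injective hull for the finite metric spaces that it decomposes completely. In 2015, Pav\'on \cite{Pav} treated infinite spaces with integer-valued metric and determined when the hull is a cube complex. Our goal is a short proof of his theorem.

Let $(X,d)$ be a non-empty metric space, and write $\bar B:=X\setminus B$ for $B\subset X$. A \emph{split} is a partition $S=\{B,\bar B\}$ of $X$ into two non-empty sets, its \emph{sides}. The side containing $x$ is $S(x)$. We put $\delta_S(x,y):=1$ if $S$ \emph{separates} $x$ and $y$, that is, if $S(x)\ne S(y)$, and $\delta_S(x,y):=0$ otherwise. Abbreviating $d(x,y)$ to $xy$, the \emph{isolation index} of $S$ is
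\begin{equation}\label{eq:index}
\alpha_S:=\frac12\inf_{\substack{a,a'\in B\\ b,b'\in\bar B}}
\Bigl[\max\{ab+a'b',\ ab'+a'b,\ aa'+bb'\}-aa'-bb'\Bigr].
\end{equation}
The splits with $\alpha_S>0$ are the \emph{$d$-splits}, and they form the system $\cS$. One calls $d$ \emph{totally split-decomposable} when $d=\sum_{S\in\cS}\alpha_S\delta_S$.

Two splits are \emph{compatible} if a side of one is contained in a side of the other. A system of four splits is \emph{octahedral} if $X$ can be partitioned into six non-empty \emph{parts} $Y_i^{\pm1}$, $i\in\{1,2,3\}$, so that the eight sides of the system are the sets
\begin{equation}\label{eq:oct}
Y_1^p\cup Y_2^q\cup Y_3^r,\qquad p,q,r\in\{\pm1\}.
\end{equation}
A system without an octahedral subsystem is \emph{octahedral-free}. A \emph{parallelotope} is a Minkowski sum of finitely many segments with linearly independent directions.

The injective hull $\E(X,d)$ consists of the functions $f\in\R^X$ with $f(x)=\sup_{y}(d(x,y)-f(y))$ for all $x$, and carries the metric $\|f-g\|_\infty$. Its cells and the local rank condition are recalled below. The following is \cite[Theorem~1.1]{Pav}, with the additional equivalent condition (iii).

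\begin{Thm}\label{Thm:main}
Suppose that $d$ is integer-valued, is totally split-decomposable and satisfies the local rank condition. Then these three statements are equivalent:
\begin{enumerate}[(i)]
\item There is no octahedral subsystem $\bar\cS\subset\cS$ such that each split in $\cS\setminus\bar\cS$ is compatible with some split in $\bar\cS$.
\item All cells of $\E(X,d)$ are parallelotopes.
\item $\cS$ is octahedral-free.
\end{enumerate}
When they hold, there is a canonical bijection $\sigma$ from $\E(X,d)$ onto a $\mathrm{CAT}(0)$ cube complex $\K(X,d)$ which is an isomorphism of cell complexes and is affine on each cell.
\end{Thm}

The map $\sigma$ commutes with the isometries of $X$. Hence, when $d$ is a word metric as in the theorem, the proper and the cocompact actions on $\E(X,d)$ provided by \cite[Theorem~1.4]{Lan} carry over to $\K(X,d)$. This is the application made in \cite[Theorem~1.2]{Pav}.

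We now describe the cells, following Lang \cite{Lan}. Let $\Delta(X,d)$ be the set of all $f\in\R^X$ with $f(x)+f(y)\ge d(x,y)$ for all $x,y$. Such a function determines a graph on $X$, possibly with loops, with edge set
\[
A(f):=\bigl\{\{x,y\}: f(x)+f(y)=d(x,y)\bigr\}.
\]
If every point of $X$ lies on an edge, then $f\in\E(X,d)$ and $A(f)$ is called \emph{admissible}. For an admissible set $A$, let
\[
P(A):=\{g\in\Delta(X,d): A\subset A(g)\}.
\]
The \emph{rank} of $A$ is the dimension of the affine space of all $g\in\R^X$ with $g(x)+g(y)=d(x,y)$ for $\{x,y\}\in A$. The \emph{local rank condition} (LRC) asks that each $f\in\E(X,d)$ have a neighborhood in $\E(X,d)$ on which the admissible sets $A(g)$ have bounded rank. By \cite[Theorem~4.5]{Lan}, an integer-valued metric satisfying the (LRC) has the following property.
\begin{enumerate}
\item[(L)] The set $A(f)$ is admissible for every $f\in\E(X,d)$. For admissible $A$, the set $P(A)$ is a finite dimensional compact convex polytope, and its faces are the sets $P(A')$ with $A'\supset A$ admissible.
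\end{enumerate}
These polytopes are by definition the \emph{cells} of $\E(X,d)$. The only results that we quote in the proof are (L), which is needed to state the theorem, and Gromov's link condition.

For finite $X$, the theorem is contained in earlier work. Dress, Huber and Moulton showed that a natural map $\kappa$ sends the Buneman complex onto the hull \cite{DreHM98}, and that it is an isomorphism in the octahedral-free case \cite{DreHM02}. Huber, Koolen and Moulton determined the cells in general \cite{HubKM06}. In \cite{HubKM19} they proved that the splits of an octahedral subsystem are compatible with all other $d$-splits, which gives (i)$\Leftrightarrow$(iii) for finite $X$. That paper is the closest to ours, since it also traces any failure of injectivity of $\kappa$ to an octahedral subsystem. It does so by means of \cite{DreHM98,DreHM02} and the classification of weakly compatible systems of pairwise incompatible splits \cite{DreHM00}. For infinite $X$, the only proof known to us is the one in \cite{Pav}. It extends the decomposition theory of \cite{BanD}, identifies each cell with the hull of its set of gates, and then applies structure theorems for hulls of finite antipodal metric spaces.

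We keep the Buneman complex and the map $\kappa$ from these papers. The simplification comes from two arguments. First, each cell has a non-empty preimage under $\kappa$, directly by \eqref{eq:index}. Applied to the vertices, this already shows that $\kappa$ is onto, so that no decomposition theorem is needed (Lemma~\ref{Lem:cells}). Second, the shape of a cell depends only on the linear relations among certain $\pm1$-valued functions. A relation yields a family of nested or disjoint sets, in which the octahedron can be read off (Lemma~\ref{Lem:dependent}). This replaces the gates and the classification results.

Section~\ref{sec:splits} contains the facts about splits that we need. Section~\ref{sec:buneman} describes the cells and ends with the proof of Theorem~\ref{Thm:main}. The CAT(0) property is checked in Section~\ref{sec:cat}, and Section~\ref{sec:examples} gives two examples.

\section{Antipodal and Octahedral Split Systems}\label{sec:splits}

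From now on $(X,d)$ satisfies the hypotheses of Theorem~\ref{Thm:main}. We begin with three direct consequences of the definitions. The last two go back to \cite{BanD}, where (b) is called \emph{weak compatibility}. A split \emph{induces} the pairing $aa'|bb'$ of four points if $a,a'$ lie on one side and $b,b'$ on the other.

\begin{Lem}\label{Lem:basic}
The system $\cS$ has the following properties.
\begin{enumerate}[(a)]
\item Any two points are separated by only finitely many splits in $\cS$.
\item Of the three pairings of four points, at least one is induced by no split in $\cS$.
\item For $f\in\Delta(X,d)$, each split in $\cS$ has a side that contains no edge of $A(f)$.
\end{enumerate}
\end{Lem}

\begin{proof}
As $d$ is integer-valued, $2\alpha_S$ is a positive integer for $S\in\cS$. So (a) follows from $d=\sum\alpha_S\delta_S$. If $a,a'$ lie on one side of a $d$-split and $b,b'$ on the other, then \eqref{eq:index} gives
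\begin{equation}\label{eq:four}
aa'+bb'<\max\{ab+a'b',\ ab'+a'b\}.
\end{equation}
Thus a pairing with the largest distance sum is not induced, which is (b). If $\{a,a'\}$ and $\{b,b'\}$ were both in $A(f)$, the left side of \eqref{eq:four} would equal $f(a)+f(a')+f(b)+f(b')$, which is at least the right side. This proves (c).
\end{proof}

Fix a base point $o\in X$. The \emph{sign function} $v_S\in\R^X$ of a split $S$ is equal to $1$ on $S(o)$ and to $-1$ on the other side. A system $\cF\subset\cS$ is \emph{antipodal} if each $x\in X$ has an \emph{antipode}, that is, a point separated from $x$ by every split in $\cF$.

\begin{Lem}\label{Lem:dependent}
If $\cF\subset\cS$ is antipodal and its sign functions are linearly dependent, then $\cF$ has an octahedral subsystem.
\end{Lem}

\begin{proof}
We first claim that
\begin{equation}\label{eq:three}
\text{a triple of sign functions from $\cF$ takes at most three values up to sign.}
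\end{equation}
Otherwise, by passing to antipodes, it takes all eight values in $\{\pm1\}^3$. Four points with the values $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$ then contradict Lemma~\ref{Lem:basic}(b).

Let $\sum_{i=0}^m c_iv_i=0$, where the $v_i$ are the sign functions of distinct splits in $\cF$ and all $c_i$ are non-zero. Clearly $m\ge1$. Put
\[
H:=\{x\in X: v_0(x)=1\},\qquad T_i:=\{x\in H: v_i(x)=-1\}.
\]
Each point outside $H$ has an antipode in $H$, so $T_i$ determines $v_i$. Since $T_0=\emptyset$, the sets $T_1,\dots,T_m$ are distinct and non-empty. None of them contains $o$. Any two are nested or disjoint, for otherwise $(v_0,v_i,v_j)$ would take all four values $(1,\pm1,\pm1)$, contrary to \eqref{eq:three}. Finally, comparing the relation at $x\in H$ with the relation at $o$ gives $\sum_{i:\,x\in T_i}c_i=0$. Hence no point lies in exactly one $T_i$.

Renumber so that $T_1$ is maximal under inclusion, and so that $T_2,\dots,T_k$ are the maximal ones among the sets $T_i$ properly contained in $T_1$. Each point of $T_1$ lies in a second set $T_i$, which must be contained in $T_1$. Therefore
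\[
T_1=T_2\sqcup\dots\sqcup T_k,\qquad k\ge3.
\]
On the non-empty sets $H\setminus T_1$, $T_2$ and $T_3$, the map $v:=(v_0,v_1,v_2,v_3)$ has the respective values
\[
w_1=(1,1,1,1),\qquad w_2=(1,-1,-1,1),\qquad w_3=(1,-1,1,-1).
\]
If $k\ge4$, it has the value $(1,-1,1,1)$ on $T_4$, and $(v_1,v_2,v_3)$ violates \eqref{eq:three}. So $k=3$. Thus $v(H)=\{w_1,w_2,w_3\}$, and passing to antipodes gives $v(\bar H)=-v(H)$. The six sets $Y_j^{\pm1}:=v^{-1}(\pm w_j)$ are therefore non-empty and partition $X$. The sides $\{v_i=1\}$, $0\le i\le3$, are the four sets $Y_1^1\cup Y_2^q\cup Y_3^r$, so the corresponding splits form an octahedral system.
\end{proof}

Given an octahedral system, an \emph{opposite pair} of index $i$ consists of a point of $Y_i^1$ and a point of $Y_i^{-1}$. The next lemma is the part of \cite[Theorem~1]{HubKM19} that we need, with a direct proof valid for every $X$.

\begin{Lem}\label{Lem:oct}
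If $\bar\cS\subset\cS$ is octahedral, then each $S\in\cS$ has a side that contains no opposite pair. In particular, $S$ is compatible with some split in $\bar\cS$.
\end{Lem}

\begin{proof}
Suppose that both sides of $S$ contain an opposite pair. We claim that one side contains an opposite pair $a,a'$, of index $i$ say, while the other contains points $b,b'$ from two distinct parts other than $Y_i^{\pm1}$. If the two given pairs have different indices, they will do. If both have index $i$, take one point from each of three of the remaining parts. Two of these points, $b$ and $b'$, lie on the same side of $S$, and we let $a,a'$ be the given pair on the other side.

Some set \eqref{eq:oct} contains $a$, $b$ and the part opposite to that of $b'$. It misses $a'$ and $b'$, so a split in $\bar\cS$ induces $ab|a'b'$. In the same way, one induces $ab'|a'b$. As $S$ induces $aa'|bb'$, this contradicts Lemma~\ref{Lem:basic}(b).

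A side without an opposite pair misses $Y_i^1$ or $Y_i^{-1}$ for each $i$. It is therefore contained in one of the sets \eqref{eq:oct}.
\end{proof}

\section{The Buneman Complex and the Cells of the Injective Hull}\label{sec:buneman}

Let $U$ be the set of all sides of $d$-splits, and put $\alpha_B:=\alpha_{\{B,\bar B\}}$ for $B\in U$. A \emph{weighting} is a map $\mu\colon U\to[0,1]$ with $\mu(B)+\mu(\bar B)=1$ for all $B$. Its support is $\supp\mu:=\{B\in U:\mu(B)>0\}$. The coordinates $t_S:=\mu(S(o))$ identify the set of weightings with the cube $[0,1]^{\cS}$.

\begin{Def}
The \emph{Buneman complex} $\K=\K(X,d)$ is the set of weightings $\mu$ such that
\begin{enumerate}
\item[(K1)] each point of $X$ lies in only finitely many members of $\supp\mu$, and
\item[(K2)] two members of $\supp\mu$ with a common point do not cover $X$.
\end{enumerate}
\end{Def}

For $\mu\in\K$, the weightings with support in $\supp\mu$ form the smallest face $[\mu]$ of $[0,1]^{\cS}$ that contains $\mu$. This face lies in $\K$, and it is finite dimensional by (K1) applied to $o$. So $\K$ is a cube complex whose cells are the unit cubes $[\mu]$.

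Call $y$ a \emph{$\mu$-partner} of $x$ if no member of $\supp\mu$ contains both $x$ and $y$. We allow $y=x$. For finite $X$, compare the next lemma with \cite{DreHM98}.

\begin{Lem}\label{Lem:partner}
A weighting $\mu$ lies in $\K$ if and only if every point has a $\mu$-partner.
\end{Lem}

\begin{proof}
If $y$ is a partner of $x$, then all members of $\supp\mu$ that contain $x$ miss $y$. So they do not cover $X$, and they are finite in number by Lemma~\ref{Lem:basic}(a). Hence the existence of partners implies (K1) and (K2).

Conversely, let $\mu\in\K$ and suppose that $x$ has no partner. Then the finitely many members of $\supp\mu$ containing $x$ cover $X$. Take a minimal subcover $B_1,\dots,B_k$. By (K2), $k\ge3$. By minimality, each $B_i$ has a point $x_i$ that lies in no other $B_j$. The splits $\{B_i,\bar B_i\}$, $i\le3$, then induce all three pairings of $x,x_1,x_2,x_3$, contrary to Lemma~\ref{Lem:basic}(b).
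\end{proof}

Define $\kappa\colon\K\to\R^X$ by the finite sums
\[
\kappa(\mu)(x):=\sum_{B\in U:\ x\in B}\alpha_B\,\mu(B).
\]
A split $S$ separating $x$ and $y$ contributes $\alpha_S$ both to $\kappa(\mu)(x)+\kappa(\mu)(y)$ and to $d(x,y)$. Cancelling these terms leaves the identity (cf.\ \cite[Section~3]{Pav})
\begin{equation}\label{eq:slack}
\kappa(\mu)(x)+\kappa(\mu)(y)-d(x,y)=2\sum_{B\in U:\ x,y\in B}\alpha_B\,\mu(B).
\end{equation}
Thus $\kappa(\mu)\in\Delta(X,d)$, and the edges of $A(\kappa(\mu))$ are exactly the pairs of $\mu$-partners. By Lemma~\ref{Lem:partner}, $\kappa$ maps $\K$ into $\E(X,d)$.

For an admissible set $A$, let $\cS(A)$ be the system of those $d$-splits that separate the ends of every edge of $A$. It is antipodal, because each point lies on an edge, and it is finite by Lemma~\ref{Lem:basic}(a).

\begin{Lem}\label{Lem:cells}
Let $A$ be admissible. Then $Q(A):=\kappa^{-1}(P(A))$ is a cube of $\K$ with coordinates $t_S$, $S\in\cS(A)$, and $\kappa(Q(A))=P(A)$. On this cube,
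\begin{equation}\label{eq:affine}
\kappa(\mu)=f_0+\sum_{S\in\cS(A)}t_S\,\alpha_S\,v_S
\end{equation}
for a fixed function $f_0$.
\end{Lem}

\begin{proof}
Call a side \emph{free} if it contains no edge of $A$. By \eqref{eq:slack}, a point of $\K$ lies in $Q(A)$ exactly when its support consists of free sides. Moreover, every weighting supported on free sides lies in $\K$ by Lemma~\ref{Lem:partner}, since the ends of an edge of $A$ are partners. The splits in $\cS(A)$ have two free sides, and by Lemma~\ref{Lem:basic}(c) all other $d$-splits have exactly one. So $Q(A)$ is a non-empty cube with the stated coordinates, and \eqref{eq:affine} follows from the definition of $\kappa$.

We have shown that every cell has a non-empty preimage. By (L), each vertex of $P(A)$ is itself a cell, so it lies in the image of $\kappa$, and hence in $\kappa(Q(A))$. This set is convex by \eqref{eq:affine}, so it is all of $P(A)$.
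\end{proof}

The choice of a free side at a vertex, followed by convexity, is an idea from the decomposition theory (cf.\ \cite{BanD} and \cite[Section~2]{Pav}). In \cite{Pav} the splits are then subtracted from $d$ one at a time, which requires control of the isolation indices of the remainders. Here \eqref{eq:slack} handles all splits at once.

\begin{Lem}\label{Lem:parallel}
The cell $P(A)$ is a parallelotope if and only if the sign functions of $\cS(A)$ are linearly independent.
\end{Lem}

\begin{proof}
By Lemma~\ref{Lem:cells}, $P(A)$ is a translate of the Minkowski sum of the segments $[0,\alpha_Sv_S]$, $S\in\cS(A)$. So independence is sufficient. No two of the $v_S$ are parallel. Hence for each $S\in\cS(A)$ there is a linear functional that vanishes on $v_S$ and on none of the others. It attains its maximum over $P(A)$ on an edge parallel to $v_S$. Since the distinct edge directions of a parallelotope are linearly independent, independence is also necessary.
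\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Conditions (i) and (iii) are equivalent by Lemma~\ref{Lem:oct}. Condition (iii) implies (ii) by Lemmas~\ref{Lem:dependent} and~\ref{Lem:parallel}, because each $\cS(A)$ is antipodal.

Suppose that (iii) fails, and let $\bar\cS\subset\cS$ be octahedral. Define a weighting $\mu$ by giving weight $1/2$ to the eight sides of $\bar\cS$ and, for every other $d$-split, weight $1$ to a side without an opposite pair (Lemma~\ref{Lem:oct}). The points of any opposite pair are $\mu$-partners, so $\mu\in\K$. Let $A:=A(\kappa(\mu))$. By \eqref{eq:slack}, no side of $\bar\cS$ contains an edge of $A$, that is, $\bar\cS\subset\cS(A)$. The four sign functions of $\bar\cS$ lie in the three-dimensional space of functions that are constant on each part and have opposite values on $Y_i^1$ and $Y_i^{-1}$. They are therefore dependent, and (ii) fails by Lemma~\ref{Lem:parallel}.

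Now assume (ii). By Lemmas~\ref{Lem:cells} and~\ref{Lem:parallel}, $\kappa$ restricts to an affine bijection from the cube $Q(A)=\kappa^{-1}(P(A))$ onto $P(A)$, for each admissible $A$. Since the cells cover $\E(X,d)$, the map $\kappa\colon\K\to\E(X,d)$ is bijective. Its inverse $\sigma$ maps each cell affinely onto a cube. Every cube $[\mu]$ arises in this way: it is a face of $Q(A)$ for $A=A(\kappa(\mu))$, and so it corresponds to a face of $P(A)$. Thus $\sigma$ is an isomorphism of cell complexes. The definitions of $\K$ and $\kappa$ involve no choices, so $\sigma$ is canonical and commutes with the isometries of $X$. Finally, $\K$ is CAT(0) by Lemma~\ref{Lem:cat} below.
\end{proof}

\section{The CAT(0) Property of the Buneman Complex}\label{sec:cat}

We give $\K$ the length metric for which each cell is a Euclidean unit cube. Gromov's link condition states that a simply connected cube complex is CAT(0) if the link of each vertex is a flag simplicial complex. This holds without any bound on the dimension, see \cite[Theorem~B.8]{Lea}. The complex $\K$ is the cubulation of the wall space $(X,\cS)$, so the next lemma is known from \cite{ChaN,Nic}. For completeness we include the standard argument, which goes back to Sageev \cite{Sag}.

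\begin{Lem}\label{Lem:cat}
The cube complex $\K$ is $\mathrm{CAT}(0)$.
\end{Lem}

\begin{proof}
Identify a vertex with its support $V$, which contains one side of each $d$-split. Moving along an edge replaces one member of $V$ by its complement. For a finite set $F\subset V$, the replacements of the members of $F$ span a cube at $V$ exactly when $V\cup\{\bar B:B\in F\}$ satisfies (K2). As (K2) is a condition on pairs, the link of $V$ is a flag simplicial complex.

Let the \emph{height} of $V$ be the number of its members that contain $o$. It is finite and changes by one along each edge. The sides missing $o$ form the unique vertex of height zero. If $V$ has positive height, let $B$ be maximal under inclusion among its members containing $o$. For $C\in V$, the equality $\bar B\cup C=X$ means $B\subset C$ and so forces $C=B$. Hence $V\cup\{\bar B\}$ satisfies (K2), and an edge descends from $V$. It follows that $\K$ is connected.

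Two distinct edges descending from $V$, which replace $B$ and $C$ say, span a square because $o\notin\bar B\cup\bar C$. The fourth vertex of this square is lower than $V$ by two. So at a highest vertex of a non-constant closed edge path, we can either cancel a backtrack or push the path across a square. Both moves decrease the sum of the heights along the path. Hence $\K$ is simply connected, and the link condition applies.
\end{proof}

\begin{Rem}\label{Rem:lip}
It is also stated in \cite{Pav} that $\sigma$ is bi-Lipschitz if all cells have diameter at most some $D$. This can be read off from our formulas. Evaluating \eqref{eq:affine} at $o$ gives $\sum_{S\in\cS(A)}\alpha_S\le D$. The numbers $2\alpha_S$ are positive integers and the $v_S$ have values $\pm1$, so only finitely many norms $t\mapsto\|\sum t_S\alpha_Sv_S\|_\infty$ occur. Thus $\kappa$ is $L$-bi-Lipschitz on every Euclidean cube, for a single $L$, and is therefore $L$-Lipschitz on $\K$.

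For the other direction, let $f=\kappa(\mu)$, and let $\eps>0$ be a lower bound for the finitely many positive values of $\mu$. By \eqref{eq:slack}, each $g\in\E(X,d)$ with $\|f-g\|_\infty<\eps/2$ satisfies $A(g)\subset A(f)$, so $f$ and $g$ both lie in $P(A(g))$. By compactness, any geodesic in $\E(X,d)$ can then be subdivided so that consecutive points share a cell. Since injective spaces are geodesic, $\sigma$ is $L$-Lipschitz.
\end{Rem}

\section{Examples}\label{sec:examples}

\begin{Expl}
Let $X$ be the vertex set of the octahedron with its graph metric. The $d$-splits are the four pairs of opposite triangles, each with isolation index $1/2$, and $\K$ is a $4$-cube. Up to scaling, the sign functions satisfy a single relation, with coefficients $\pm1$. So $\kappa$ projects the cube along a main diagonal, and $\E(X,d)$ is the well-known rhombic dodecahedron (cf.\ \cite{HubKM06}).
\end{Expl}

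\begin{Expl}
Let $X=\{1,2,\dots\}$ and $d(m,n)=m+n$ for $m\ne n$. The $d$-splits are the splits $\{\{n\},X\setminus\{n\}\}$, with isolation index $n$. The hull is a star whose $n$th leg has length $n$, and all ranks are at most one. The complex $\K$ is a star with legs of length one, so $\kappa$ is not continuous at the center for the metric topologies. Thus the bound on the diameters in Remark~\ref{Rem:lip} cannot be dropped. This is also why we proved simple connectivity within $\K$, instead of transferring it from the contractible metric space $\E(X,d)$.
\end{Expl}

\end{document}
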